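\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}

\title[Inequalities with double Riesz potentials]{A Short Proof of the Existence Criterion for Inequalities with Double Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 45G10; Secondary 31B10, 45M05}
\keywords{Nonlinear integral inequalities; Riesz potentials; ordinary differential inequalities; Liouville theorems}

\begin{abstract}
We give a short proof of the theorem of Ghergu, Liu, Miyamoto and Moroz which determines all $\alpha,\beta\in(0,N)$ and $p,q>0$ such that $u\ge I_\alpha\ast\big((I_\beta\ast u^p)u^q\big)$ has a nontrivial nonnegative solution in $\R^N$. Apart from one integrability condition, nonexistence reduces to blow--up in the ordinary differential inequality $RH'\ge cH^r$, $r>1$, and the critical exponents need no separate treatment. One construction gives existence in the whole admissible range. Pointwise lower bounds at infinity come as a by--product.
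\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the integral inequality
\begin{equation}\label{eqC}
u\ge I_\alpha\ast\big((I_\beta\ast u^p)u^q\big)\quad\text{a.e.~in}\quad\R^N,
\end{equation}
where $N\ge1$, $\alpha,\beta\in(0,N)$ and $p,q>0$. Here $I_\gamma(x)=A_\gamma|x|^{\gamma-N}$ is the Riesz kernel of order $\gamma\in(0,N)$. The value of the constant $A_\gamma>0$ plays no role below.

A {\em solution} of \eqref{eqC} is a function $0\le u\in L^1_{loc}(\R^N)$ for which the right hand side of \eqref{eqC} is finite a.e.\ and \eqref{eqC} holds. It is {\em nontrivial} if it is positive on a set of positive measure.

For equations and inequalities with one Riesz potential, and for systems of them, we refer to \cite{CLO,CDM}. Inequality \eqref{eqC} is the integral form of the Choquard type inequality
$$
(-\Delta)^{\alpha/2}u\ge(I_\beta\ast u^p)u^q,
$$
whose background is described in \cite{MVS-survey}. Moroz and Van Schaftingen \cite{MVS} found the exact range of existence when $\alpha=2$. Ghergu, Miyamoto and Moroz \cite{GMM} treated even integers $\alpha$, with $p\ge1$ and $q>1$. The complete answer for \eqref{eqC} is due to Ghergu, Liu, Miyamoto and Moroz \cite{GLMM}.

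The proof in \cite{GLMM}, which is the only one we know for the full range of parameters, starts from a nonlocal positivity principle. This yields an estimate for integrals of $u^{(q-1)/2}$ over annuli, which is then combined with H\"older's inequality. Nonexistence is divided into six propositions, three of which need a second argument at the critical exponent. Existence is divided into four constructions.

Our purpose is to give a simpler proof. We bound each kernel from below by a constant on the ball $B_R$, and integrate the resulting pointwise estimates both over $B_R$ and over its boundary. This gives two first order differential inequalities for the integrals of $u^p$ and of $(I_\beta\ast u^p)u^q$ over $B_R$. Each restriction involving $q$, together with its critical case, then follows from one line of computation. No positivity principle, test function or H\"older inequality is used, and no result from the cited papers enters the proof.

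\smallskip

The result to be proved is \cite[Theorem 1.1]{GLMM}, stated there for $N\ge 2$.

\begin{theorem}\label{t1}
Let $\alpha,\beta\in(0,N)$ and $p,q>0$. A nontrivial solution of \eqref{eqC} exists if and only if
\begin{equation}\label{cond1}
p>\frac{\beta}{N-\alpha},\qquad p+q>\frac{N+\beta}{N-\alpha}
\end{equation}
and
\begin{equation}\label{cond2}
\begin{cases}
\displaystyle q>\frac{\beta}{N-\alpha}&\quad\mbox{if }\beta>N-\alpha,\\[0.1in]
\displaystyle q\ge1&\quad\mbox{if }\beta=N-\alpha,\\[0.05in]
\displaystyle q>1-\frac{N-\alpha-\beta}{N}\,p&\quad\mbox{if }\beta<N-\alpha.
\end{cases}
\end{equation}
\end{theorem}

Necessity is the content of Propositions \ref{p1}--\ref{p4}, and sufficiency that of Proposition \ref{pex}.

The individual tools are well known. Bounding a Riesz kernel from below on a ball is a standard step in Liouville theorems for integral inequalities, see \cite{CDM,GLMM} and \cite[Proposition 2.3]{LLZ}. Armstrong and Sirakov \cite{AS} prove Liouville theorems for elliptic inequalities through pointwise lower bounds instead of test functions. For $(-\Delta)^su\ge f(u)$, Jleli and Samet \cite[proof of Proposition 2.2]{JS} use the derivative of the mass in a ball in an integral similar to the one in Lemma \ref{lode}. Small multiples of $(1+|x|)^{-k}$ already serve as solutions in \cite{GLMM}. The device of avoiding logarithms by taking $k$ below the decay rate of the fundamental solution, with $kp\ne N$, appears for a quasilinear problem in \cite[Section 5]{G}. What we add is the reduction of \eqref{eqC} to the system in Lemma \ref{lmain}, and its use in Section \ref{none}.

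\begin{remark}
The same system controls the decay of solutions. Proposition \ref{pdec}, which is not needed for Theorem \ref{t1}, turns the integral lower bound of \cite[Proposition 5.1]{GLMM} into a pointwise one. It also shows that, when $q=\frac{\beta}{N-\alpha}\le1$, the logarithmic and polynomial corrections to the rate $|x|^{\alpha-N}$ in the solutions of \cite[Propositions 5.6 and 5.7]{GLMM} cannot be removed. For $\alpha=2$ this goes back to \cite[Propositions 4.12 and 4.13]{MVS}.
\end{remark}

\section{Preliminaries}

Throughout, we write
$$
a:=N-\alpha,\qquad w(x):=1+|x|,\qquad B_R:=\{x\in\R^N:|x|\le R\}.
$$
The positive constants $c,C$ may change at each occurrence. They may depend on the parameters and on the solution, but not on $x$ or $R$.

Any two points of $B_R$ are at distance at most $2R$. Hence, for $\gamma\in(0,N)$ and every measurable $g:\R^N\to[0,\infty]$,
\begin{equation}\label{low}
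(I_\gamma\ast g)(x)\ge A_\gamma(2R)^{\gamma-N}\int_{B_R}g\qquad\text{for all }x\in B_R.
\end{equation}
We need two more elementary facts. The first will be used for nonexistence.

\begin{lemma}\label{lode}
Let $r>1$ and $c>0$. No locally absolutely continuous function $H:[1,\infty)\to(0,\infty)$ satisfies $RH'(R)\ge cH(R)^r$ for a.e.\ $R\ge1$.
\end{lemma}

\begin{proof}
Otherwise $c\log R\le\int_1^RH'H^{-r}\le H(1)^{1-r}/(r-1)$ for all $R\ge1$, which is absurd.
\end{proof}

The second will be used for existence. It is standard, cf.\ \cite[Lemma A.1]{MVS}.

\begin{lemma}\label{lup}
If $\gamma\in(0,N)$, $s>\gamma$ and $s\ne N$, then $I_\gamma\ast w^{-s}\le Cw^{\gamma-\min\{s,N\}}$ in $\R^N$.
\end{lemma}

\begin{proof}
Fix $x$ and put $\rho=w(x)\ge1$, so that $|w(y)-\rho|\le|x-y|$. Where $|x-y|\le\rho/2$ we have $w(y)\ge\rho/2$, and elsewhere $|x-y|\ge\frac13\max\{\rho,w(y)\}$. Using polar coordinates with $t=w(y)$ in the second region, we find
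\[
(I_\gamma\ast w^{-s})(x)\le C\rho^{\gamma-s}+C\rho^{\gamma-N}\int_1^\rho t^{N-1-s}\,dt+C\int_\rho^\infty t^{\gamma-1-s}\,dt\le C\rho^{\gamma-\min\{s,N\}}.\qedhere
\]
\end{proof}

\section{Differential inequalities on balls}

Given a nontrivial solution $u$ of \eqref{eqC}, put $f:=(I_\beta\ast u^p)u^q$ and, for $R\ge1$,
$$
F(R):=\int_{B_R}f,\qquad G(R):=\int_{B_R}u^p,\qquad m(R):=R^{-a}F(R).
$$

\begin{lemma}\label{lmain}
On $[1,\infty)$ the functions $F$ and $G$ are positive, finite and locally absolutely continuous, and $m$ is bounded. Moreover, for a.e.\ $R\ge1$,
\begin{align}
\min\{G,\,RG'\}&\ge cR^N m^p,\label{eqG}\\
\min\{F,\,RF'\}&\ge cR^\beta G\,m^q.\label{eqF}
\end{align}
\end{lemma}

\begin{proof}
As $u$ is nontrivial, $I_\beta\ast u^p>0$ everywhere, so $f>0$ wherever $u>0$. Thus $I_\alpha\ast f>0$ everywhere. By \eqref{eqC}, both $u$ and $f$ are positive a.e., and so $F,G>0$.

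Let $E$ be a null set outside which $I_\alpha\ast f\le u<\infty$. Applying \eqref{low} first to $I_\alpha\ast f$ and then to $I_\beta\ast u^p$, we obtain
\begin{equation}\label{point}
u(x)\ge c\,m(R),\qquad f(x)\ge cR^{\beta-N}G(R)\,m(R)^q\qquad(R\ge1,\ x\in B_R\setminus E).
\end{equation}
The first inequality, at a fixed point of $B_1\setminus E$, shows that $m$ is bounded. In particular $F$ is finite, so $f<\infty$ a.e., and the second inequality shows that $G$ is finite.

By Fubini's theorem in polar coordinates, $F$ and $G$ are locally absolutely continuous, and for a.e.\ $R$ the set $E\cap\partial B_R$ has zero surface measure and
$$
F'(R)=\int_{\partial B_R}f,\qquad G'(R)=\int_{\partial B_R}u^p.
$$
(If $N=1$, surface measure means counting measure.) Integrating the lower bounds for $u^p$ and $f$ given by \eqref{point} over $B_R$ and over $\partial B_R$ yields \eqref{eqG} and \eqref{eqF}.
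\end{proof}

\section{Nonexistence}\label{none}

In each proof of this section we suppose that $u$ is a nontrivial solution, and reach a contradiction. Inequalities between $F$, $G$ and $m$ are understood for a.e.\ $R\ge1$. The first restriction only expresses the finiteness of $I_\beta\ast u^p$, as in \cite[Proposition 2.3]{GLMM}.

\begin{proposition}\label{p1}
If $p\le\frac{\beta}{N-\alpha}$, then \eqref{eqC} has no nontrivial solution.
\end{proposition}

\begin{proof}
By \eqref{point} with $R=|y|$, we have $u(y)\ge cF(1)|y|^{-a}$ for a.e.\ $y\notin B_1$. Hence, for $x\in B_1$,
$$
(I_\beta\ast u^p)(x)\ge c\int_{|y|>1}|y|^{\beta-N-ap}\,dy=\infty.
$$
Since $u>0$ a.e., this contradicts $F(1)<\infty$.
\end{proof}

The other three restrictions come from Lemma \ref{lode}. For the next two, note that the boundedness of $m$ gives
\begin{equation}\label{raise}
R^{ar}m^s\ge cR^{ar}m^r=cF^r\qquad\text{whenever }s\le r.
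\end{equation}

\begin{proposition}\label{p2}
If $p+q\le\frac{N+\beta}{N-\alpha}$, then \eqref{eqC} has no nontrivial solution.
\end{proposition}

\begin{proof}
Let $r=(N+\beta)/a>1$. By \eqref{eqF}, \eqref{eqG} and \eqref{raise},
$$
RF'\ge cR^{N+\beta}m^{p+q}\ge cF^r,
$$
contrary to Lemma \ref{lode}.
\end{proof}

\begin{proposition}\label{p3}
If $\beta>N-\alpha$ and $q\le\frac{\beta}{N-\alpha}$, then \eqref{eqC} has no nontrivial solution.
\end{proposition}

\begin{proof}
Let $r=\beta/a>1$. By \eqref{eqF}, the bound $G\ge G(1)>0$ and \eqref{raise},
$$
RF'\ge cR^{\beta}m^{q}\ge cF^r,
$$
contrary to Lemma \ref{lode}.
\end{proof}

If $\beta\le N-\alpha$ and \eqref{cond2} fails, then $q<1$ and $q\le1-\frac{N-\alpha-\beta}{N}p$. The next statement therefore completes the proof of necessity. This time it is $G$ that blows up.

\begin{proposition}\label{p4}
If $q<1$ and $q\le1-\frac{N-\alpha-\beta}{N}p$, then \eqref{eqC} has no nontrivial solution.
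\end{proposition}

\begin{proof}
Let $r=p/(1-q)$, so that the hypothesis reads $(a-\beta)r\le N$. Proposition \ref{p2} gives $p+q>1$, that is, $r>1$. Since $F=R^am$, from \eqref{eqF} we get
\begin{equation}\label{sub}
m^{1-q}\ge cR^{\beta-a}G.
\end{equation}
Inserting the $r$-th power of \eqref{sub} into \eqref{eqG}, we find
$$
RG'\ge cR^{N-(a-\beta)r}G^r\ge cG^r,
$$
contrary to Lemma \ref{lode}.
\end{proof}

\section{Optimal decay and existence}

We saw in the proof of Proposition \ref{p1} that a nontrivial solution is bounded below by $c|x|^{-a}$ outside $B_1$. When $q\le\beta/a$, Lemma \ref{lmain} gives more.

\begin{proposition}\label{pdec}
Let $u$ be a nontrivial solution of \eqref{eqC}. There are $c,\delta>0$, depending on $u$, such that for a.e.\ $x\notin B_2$,
$$
u(x)\ge c
\begin{cases}
|x|^{-\frac{N-\alpha-\beta}{1-q}}&\quad\mbox{if }q<1,\\[0.05in]
|x|^{\alpha-N}(\log|x|)^{\frac{N-\alpha}{N-\alpha-\beta}}&\quad\mbox{if }q=\frac{\beta}{N-\alpha}<1,\\[0.05in]
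|x|^{\alpha-N+\delta}&\quad\mbox{if }q=\frac{\beta}{N-\alpha}=1.
\end{cases}
$$
\end{proposition}

\begin{proof}
By \eqref{point}, $u(x)\ge c\,m(|x|)=c|x|^{-a}F(|x|)$ a.e.\ outside $B_1$. Estimate \eqref{sub} used only \eqref{eqF}, and together with $G\ge G(1)$ it gives the first bound. If $q=\beta/a$, then \eqref{eqF} gives $RF'\ge\delta F^q$ for some $\delta>0$. Integrating, we get $F(R)^{1-q}\ge(1-q)\delta\log R$ if $q<1$, and $F(R)\ge F(1)R^\delta$ if $q=1$.
\end{proof}

Within the range of Theorem \ref{t1}, the solutions of \cite[Propositions 5.5--5.7]{GLMM} attain the first rate when $q<\beta/a$, attain the second rate, and show that $\delta$ can be arbitrarily small.

For Theorem \ref{t1} itself the fastest decay is not needed. By allowing a slower one we cover all admissible exponents with the same computation.

\begin{proposition}\label{pex}
If \eqref{cond1} and \eqref{cond2} hold, then $u(x)=\varepsilon(1+|x|)^{-k}$ solves \eqref{eqC} for some $k\in(0,N-\alpha)$ and all small $\varepsilon>0$.
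\end{proposition}

\begin{proof}
We first choose $k\in(0,a)$ such that
\begin{equation}\label{eqk}
kp>\beta,\qquad kp\ne N,\qquad\min\{kp,N\}+k(q-1)\ge\alpha+\beta.
\end{equation}
Condition \eqref{cond1} says that $kp>\beta$ and $kp+k(q-1)>\alpha+\beta$ hold at $k=a$. The inequality $N+k(q-1)\ge\alpha+\beta$ is strict at $k=a$ if $q>\beta/a$, and holds for every $k$ if $q=\beta/a=1$. In both situations every $k<a$ close enough to $a$ satisfies \eqref{eqk}. The only other possibility allowed by \eqref{cond2} is $q\le\beta/a<1$, with
$$
\frac Np<\frac{a-\beta}{1-q}\le a.
$$
Any $k$ strictly between the first two numbers then satisfies \eqref{eqk}, because $kp>N$ and $N-k(1-q)>N-(a-\beta)=\alpha+\beta$.

Now let $v=w^{-k}$. By \eqref{eqk} and Lemma \ref{lup},
$$
(I_\beta\ast v^p)v^q\le Cw^{\beta-\min\{kp,N\}-kq}\le Cw^{-(k+\alpha)}.
$$
Since $\alpha<k+\alpha<N$, a second application of Lemma \ref{lup} gives $I_\alpha\ast\big((I_\beta\ast v^p)v^q\big)\le C_0v$ in $\R^N$ for some $C_0>0$. Hence $u=\varepsilon v$ solves \eqref{eqC} as soon as $C_0\varepsilon^{p+q-1}\le1$. This holds for small $\varepsilon$, because $p+q>1$ by \eqref{cond1}.
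\end{proof}

This completes the proof of Theorem \ref{t1}.

\end{document}
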